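\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{A Russo--Seymour--Welsh theorem for dependent percolation on slabs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bond percolation on a slab $\Z^2\times W$, where $W$ is a finite connected graph. For every symmetric, positively associated measure with finite energy, we bound the probability of crossing a rectangle the long way from below by a homeomorphism of the probability of crossing it the short way, uniformly in the scale. This covers the random-cluster model for all $q\ge1$. As an application, we prove the box-crossing property and power-law decay for the critical random-cluster model with $1<q<2$ on every slab.
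\end{abstract}

\section{Introduction}

Russo--Seymour--Welsh (RSW) estimates \cite{Russo,SW} convert short crossings of rectangles into long ones. In the plane, K\"ohler-Schindler and Tassion \cite{KST} proved them for every symmetric, positively associated measure. Much less is known on slabs, which are among the simplest non-planar lattices. For Bernoulli percolation, RSW estimates and the box-crossing property are due to Newman, Tassion and Wu \cite{NTW}; the critical lower bounds were also obtained by Basu and Sapozhnikov \cite{BS}. For the random-cluster model, Manolescu and Raoufi \cite{MR} construct long crossings at the price of increasing the edge parameter. This proves sharpness, but it gives no estimate at the critical point. Here we prove the RSW theorem on slabs without assuming independence, mixing or a Markov property.

Two open paths in a slab need not touch when their projections to the plane meet. The idea of joining them at such a point was used in \cite{DNS} for thickness two, and was developed into a general local surgery in \cite{DST,NTW,MR}. We combine a version of this surgery with the scheme of \cite{KST}, in which crossings that refuse to become long are shown to reach down to a smaller scale, where they can be joined. The proof in \cite{KST} uses planar duality, which a slab lacks. We replace the quasi-crossings of that paper by plain arms to a small box, and run an induction on scales that involves open paths only.

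\subsection{Main results and notation}

Fix a finite connected graph $W$ and consider the product graph $\Z^2\times W$. The usual slabs correspond to $W=\{0,\dots,k\}^{d-2}$. The \emph{fiber} over $z\in\Z^2$ is $\{z\}\times W$, and a union of fibers is a \emph{region}. A subset of the plane stands for the region over its lattice points. We write $\Lambda_n=[-n,n]^2$ and $\partial\Lambda_n=\Lambda_n\setminus\Lambda_{n-1}$. A \emph{symmetry} is an automorphism of $\Z^2$, acting on the first coordinate.

A configuration declares each edge open or closed. We write $X\lr Y$ in $D$ if an open path with all vertices in $D$ joins $X$ to $Y$. Let $\cH(m,n)$ be the event that the left and right sides of $[0,m]\times[0,n]$ are connected inside this rectangle. For $\delta>0$, consider the following properties of a measure $\PP$.
\begin{itemize}
\item[(PA)] $\PP(A\cap B)\ge\PP(A)\PP(B)$ for all increasing events $A$ and $B$.
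\item[(FE)] Given all the other edges, each edge is open with probability in $[\delta,1-\delta]$.
\end{itemize}

\begin{thm}\label{thm:main}
For each integer $\rho\ge1$ there is an increasing homeomorphism $\psi$ of $[0,1]$, depending only on $\rho$, $\delta$ and $W$, with the following property. If $\PP$ is invariant under all symmetries and satisfies {\rm(PA)} and {\rm(FE)}, then for all $n\ge1$,
\[
\PP(\cH(\rho n,n))\ \ge\ \psi\big(\PP(\cH(n,\rho n))\big)\ .
\]
\end{thm}

The theorem applies to the free and wired random-cluster measures for all $q\ge1$ and $p\in(0,1)$. We refer to \cite{Grimmett} for their standard properties: positive association, finite energy, the domain Markov property and comparison between boundary conditions. Let $\phi^\xi_N$ be the random-cluster measure on $\Lambda_N$ with boundary condition $\xi$, where $\xi=0$ is free and $\xi=1$ is wired. Let $p_c\in(0,1)$ be the critical point of the slab.

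\begin{thm}\label{thm:fk}
Let $1<q<2$ and $p=p_c$. For each integer $\rho\ge1$ there are $c>0$ and $C<\infty$ such that for all $n\ge1$, $N\ge Cn$ and $\xi$,
\[
c\ \le\ \phi^\xi_N(\cH(\rho n,n))\ \le\ \phi^\xi_N(\cH(n,\rho n))\ \le\ 1-c\ .
\]
Moreover, $\phi^1_n(\Lambda_0\lr\partial\Lambda_n)\le Cn^{-\alpha}$ for some $\alpha>0$. In particular, the phase transition is continuous.
\end{thm}

The planar case is due to \cite{DST2}, and the case $q=1$ to \cite{NTW}. Wu and Yang \cite{WY} recently proved continuity for $1<q<2$ on $\Z^d$, $d\ge3$. We use one inequality from their preprint. It enters only in Section~\ref{sec:fk}, and the proof of Theorem~\ref{thm:main} is self-contained.

Both theorems come from a finite-volume statement, modeled on the finite-volume extension in \cite{KST}. For each $N\ge1$ let $\PP_N$ be a measure on the edges of $\Lambda_N$, all other edges being closed. Call the family $(\PP_N)$ \emph{admissible} if each $\PP_N$ satisfies (PA) and (FE) on the edges of $\Lambda_N$, and
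\begin{equation}\label{eq:dom}
\PP_N(A)\le\PP_{N'}(gA)
\end{equation}
for every increasing event $A$ and every symmetry $g$ with $g\Lambda_N\subset\Lambda_{N'}$. The free measures $(\phi^0_N)$ with $q\ge1$ form an admissible family.

\begin{thm}\label{thm:finite}
For each integer $\rho\ge1$ there are a constant $C$ and an increasing homeomorphism $\psi$ of $[0,1]$, depending only on $\rho$, $\delta$ and $W$, such that for every admissible family and all $n,N\ge1$,
\[
\PP_{N+Cn}(\cH(\rho n,n))\ \ge\ \psi\big(\PP_N(\cH(n,\rho n))\big)\ .
\]
\end{thm}

If $\PP$ is as in Theorem~\ref{thm:main}, its restrictions to the boxes $\Lambda_N$ form an admissible family. So Theorem~\ref{thm:main} follows by taking $N$ large.

In Section~\ref{sec:long} we show what can be built from long crossings. Section~\ref{sec:rsw} contains the proof of Theorem~\ref{thm:finite}, and Section~\ref{sec:fk} that of Theorem~\ref{thm:fk}. The surgery is carried out in the appendix.

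\section{Long crossings imply percolation}\label{sec:long}

Fix an admissible family. In this section and the next, $C$ denotes an absolute constant and $C_*$ a constant depending only on $\delta$ and $W$. For increasing events $A_1,\dots,A_k,B$ and a length $d$, we write
\[
A_1,\dots,A_k\ \Rightarrow_d\ B
\]
if $\PP_{N+Cd}(B)\ge f(\min_i\PP_N(A_i))$ for all $N$. Here $f$ is an increasing homeomorphism of $[0,1]$ that depends only on $\delta$, $W$ and any parameters we indicate. It never depends on the family, on $N$ or on the scale. A bounded number of such implications can be chained.

By \eqref{eq:dom}, $A\Rightarrow_d gA$ whenever $g(0)\in\Lambda_{Cd}$. We also use the \emph{square-root trick}: by (PA), if $A$ is contained in a union of $k$ increasing events, one of them has probability at least $1-(1-\PP_N(A))^{1/k}$. The remaining source of implications is the following lemma, which is a variant of the gluing lemmas of \cite{DST,NTW,MR}. It is proved in the appendix.

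\begin{lem}[Gluing]\label{lem:glue}
Let $\PP$ be a measure on the edges of $\Lambda_N$ satisfying {\rm(FE)}, and let $D_0\subset D\subset D'\subset\Lambda_N$ be regions. Let $X\subset D'$ and $B_1,B_2\subset D$ be sets of vertices such that $B_1\cap D_0=\emptyset$ and $X\cap D_0$ is a (possibly empty) region. The sets $X$ and $B_1$ may be random, provided they are determined by the edges with no endpoint in $D_0$. Let $K$ be the set of vertices connected to $X$ in $D'$, and put
\[
\cX=\{X\lr B_1\text{ in }D'\}\ ,\qquad \cB=\{B_1\lr B_2\text{ in }D\}\ .
\]
Let $\cA$ be an event such that, on $\cA\setminus\cX$, every path in $D$ from $B_1$ to $B_2$, open or not, visits a fiber of $D_0$ that meets $K$. Then for every integer $s\ge1$,
\begin{equation}\label{eq:glue}
\PP(\cA\cap\cB)\le C_*\,\PP(\cX)\qquad\text{and}\qquad \PP(\cB\setminus\cX)\le C_*/s+C_*^{\,s}\,\PP(\cA^c)\ .
\end{equation}
\end{lem}

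We mostly use the lemma when $X$, $B_1$ and $B_2$ are fixed regions, $D'\subset\Lambda_{Cd}$, and $\cA$ is an increasing event on which the projection of $K$ meets the projection of every path from $B_1$ to $B_2$ in $D$. Then the hypothesis holds with $D_0=D\setminus B_1$. If $\cA$ and $\cB$ have probability at least $x$, then (PA) and \eqref{eq:glue} give
\[
\PP(\cX)\ \ge\ \max\Big\{x^2/C_*\ ,\ x-\inf_s\big[C_*/s+C_*^{\,s}(1-x)\big]\Big\}\ .
\]
The right side is nondecreasing in $x$, is positive for $x>0$, and tends to $1$ as $x\to1$. So it lies above a homeomorphism, and $\cA,\cB\Rightarrow_d\cX$. We call this step \emph{gluing}. It connects $X$ to the end $B_1$ only, and the constructions below are designed to need no more.

\begin{lem}\label{lem:longer}
\begin{enumerate}
\item Let $R=[0,2a]\times[0,b]$, and let $B$ be the union of its right side and the right half of its top side. Then $\{\text{left side}\lr B\text{ in }R\}\Rightarrow_{a+b}\cH(2a,b)$.
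\item If $b$ is even and $u\ge1$, then $\cH(b+u,b)\Rightarrow_{b+u}\cH(b+2u,b)$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first item, let $\cA$ be the given event and $\cB$ its mirror image. Thus $B_1$ is the right side, and $B_2$ is the union of the left side and the left half of the top. Let $X$ be the left side and $D=D'=R$. On $\cA$, the projection of $K$ meets every planar path from $B_1$ to $B_2$, so gluing gives the claim.

For the second, let $D=[u,u+b]\times[0,b]$, let $B_1$ be the right half of its top side, and let $B_2$ be its bottom side. Since $\cH(b+u,b)\subset\cH(b,b)$, symmetry and the square-root trick give $\cH(b+u,b)\Rightarrow_{b+u}\{B_1\lr B_2\text{ in }D\}$. Gluing with $\cA=\cH(b+u,b)$ and $D'=[0,b+u]\times[0,b]$ connects the left side of $D'$ to $B_1$ in $D'$. Now apply the first item with $a=u+b/2$.
\end{proof}

For $h\in8\mathbb{N}$, let
\[
S_h=[-5h/4,5h/4]\times[-h,h]\ ,
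\]
and let $\cC(h)$ be the event that $S_h$ is crossed from left to right. Iterating Lemma~\ref{lem:longer}, we obtain for $d\ge h$
\begin{equation}\label{eq:any}
\cC(h)\ \Rightarrow_d\ \cH(d,2h)\ ,
\end{equation}
with a homeomorphism depending on an upper bound for $d/h$. The constant $C$ remains absolute, because the lengths used in the iteration sum to at most $Cd$.

Let $p_0,\dots,p_k\in\Z^2$, $k\le4$, be a polygonal line whose segments are alternately horizontal and vertical and have length greater than $2h$. Put $R_i=[p_{i-1},p_i]+\Lambda_h$, and suppose that $R_i$ and $R_j$ are at distance at least two when $|i-j|\ge2$. We call $\bigcup_iR_i$ an \emph{$h$-corridor}. Its \emph{ends} are the short side of $R_1$ near $p_0$ and the short side of $R_k$ near $p_k$.

\begin{lem}\label{lem:corridor}
For an $h$-corridor $T\subset\Lambda_d$, we have $\cC(h)\Rightarrow_d\{\text{the ends of }T\text{ are connected in }T\}$, with a homeomorphism depending on an upper bound for $d/h$.
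\end{lem}

\begin{proof}
Let $X$ be the first end. Let $\cA_i$ be the event that $X$ is connected in $R_1\cup\dots\cup R_i$ to the short side of $R_i$ near $p_i$. By \eqref{eq:any}, $\cC(h)\Rightarrow_d\cA_1$. A path realizing $\cA_i$ crosses the square $p_i+\Lambda_h$ in the direction of $R_i$, and every lengthwise crossing of $R_{i+1}$ crosses that square in the other direction. So \eqref{eq:any} and gluing, with $D=R_{i+1}$ and $B_1$ its far side, give $\cA_i,\cC(h)\Rightarrow_d\cA_{i+1}$.
\end{proof}

We can now prove a finite-size criterion for the random-cluster model. It is needed only for Theorem~\ref{thm:fk}.

\begin{prop}\label{prop:criterion}
Fix $q\ge1$, $p\in(0,1)$ and $C_0\ge1$. There is $\e>0$ such that if $\phi^0_{C_0h}(\cC(h))\ge1-\e$ for some $h\in8\mathbb{N}$, then $p>p_c$.
\end{prop}

\begin{proof}
Let $J\ge C_0$ be a large integer. Put $m=16Jh$, $L=4m$ and $t_j=m/2+4jh$ for $1\le j\le J$. Let
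\[
\Omega=\Lambda_{2m}\cup\big([0,L+2h]\times[-h,h]\big)\ ,\qquad B=\{L+2h\}\times[-h,h]\ .
\]
Consider the $4J$ $h$-corridors along the polygonal lines
\begin{align*}
&(L+h,0),\ (3m/2,0),\ (3m/2,\pm t_j),\ (-m,\pm t_j)\ ,\\
&(L+h,0),\ (3m/2,0),\ (3m/2,3m/2),\ (\pm t_j,3m/2),\ (\pm t_j,-m)\ .
\end{align*}
They lie in $\Omega$ and have $B$ as their first end. Each meets $\Lambda_m$ in a straight band. Each side of $\Lambda_m$ has $J$ of these bands running parallel to it, pairwise disjoint, between it and $\Lambda_{m/2}$.

Let $\PP=\phi^\xi_{C_1L}$, with $\xi$ arbitrary and $C_1$ a large absolute constant. By Lemma~\ref{lem:corridor} and comparison between boundary conditions, the following event $G$ has probability at least $1-\e'$: each of the $4J$ corridors has its ends connected, and $\Lambda_{m/2}\lr\partial\Lambda_m$. Here $\e'\to0$ as $\e\to0$ with $J$ fixed. Order the vertices of $\Lambda_{m/2}$ arbitrarily, and let $b$ be the first one connected to $\partial\Lambda_m$ in $\Lambda_m$, if there is one. We claim that
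\begin{equation}\label{eq:b}
\PP\big(G\cap\{b\nlr B\text{ in }\Omega\}\big)\le C_*/J\ .
\end{equation}

On this event, let $K$ be the cluster of $b$ in $\Omega$. It contains a path in $\Lambda_m$ from $b$ to some side of $\Lambda_m$. Let $T_1,\dots,T_J$ be the corridors belonging to that side, and let $\Gamma_j$ be the minimal open path in $T_j$ from $B$ to the other end, as defined in the appendix. For each $j$, the set $K$ meets a fiber of $\Lambda_m$ visited by $\Gamma_j$. Apply Lemma~\ref{lem:surgery} at such a fiber, with $D=T_j$ and $D'=\Omega$. This joins $K$ to a vertex $a\in\Gamma_j$ by a path $\Pi$ inside the fiber, and leaves $\Gamma_j$ minimal. The other $\Gamma_i$ are also unchanged, since the fiber is not in $T_i$.

The vertex $b$ is unchanged too. Indeed, it remains connected to $\partial\Lambda_m$. Both endpoints of $\Pi$ were already connected to $\partial\Lambda_m$ in $\Lambda_m$, so no vertex of $\Lambda_{m/2}$ acquires such a connection. In the new configuration, $a$ is the only vertex of $\bigcup_i\Gamma_i$ joined to $b$ by an open path of $\Omega$ with no other vertex in $\bigcup_i\Gamma_i$. So the new configuration and the choice of side determine the fiber. Each configuration in \eqref{eq:b} has $J$ modifications, and the counting principle of the appendix proves the claim.

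Next let $y=(L,-L)$. Define $\Omega'$, $B'$ and $b'$ as above after a counterclockwise quarter turn and a translation by $y$. The same estimates hold for them. A path from $b$ to $B$ in $\Omega$ crosses the square $D_0=(L,0)+\Lambda_h$ horizontally, and every path from $b'$ to $B'$ in $\Omega'$ crosses it vertically. Apply the second inequality of \eqref{eq:glue} with
\[
X=\{b\},\quad B_1=\{b'\},\quad B_2=B',\quad D=\Omega',\quad D'=\Omega\cup\Omega',\quad \cA=\{b\lr B\text{ in }\Omega\}\ .
\]
Given $\e_0>0$, we choose $s$, then $J$, then $\e$, and obtain $\PP(b\lr b'\text{ in }\Omega\cup\Omega')>1-\e_0$ for every $\xi$.

To each point $y$ of the square lattice generated by $(L,L)$ and $(L,-L)$, attach the vertex $b_y$ defined in $y+\Lambda_m$ by translating the definition of $b$. Call a lattice edge $yy'$ good if $b_y\lr b_{y'}$ in $y+\Lambda_{C_1L}$. Given the configuration outside that box, the edge is good with probability greater than $1-\e_0$. There are finitely many boundary conditions, so this remains true at some $p'<p$. Each box meets a number of others bounded in terms of $C_1$ only. Hence, if $\e_0$ is a small enough absolute constant, a Peierls argument gives an infinite path of good edges with positive probability. The corresponding vertices $b_y$ lie in one open cluster, so $p_c\le p'<p$.
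\end{proof}

\section{RSW bounds}\label{sec:rsw}

We now prove Theorem~\ref{thm:finite}. For $h\in8\mathbb{N}$, let $\ell_h$ be the left side of $S_h$, and let $I_h=[-h/8,h/8]\times\{h\}$ be a short segment in the middle of its top side. For $1\le m\le h$, define the increasing events
\begin{align*}
\cO(h)&=\{\Lambda_h\lr\partial\Lambda_{3h}\}\ ,\\
\cT(h)&=\{I_h\lr\ell_h\text{ in }S_h\}\ ,\\
\cQ(h,m)&=\{\Lambda_m\lr\ell_h\text{ in }S_h\}\ ,\\
\cE(h,m)&=\{I_h\lr\text{the bottom side of }S_h\text{ in }S_h\setminus\Lambda_m\}\ .
\end{align*}
Note that $\cE(h,h)$ is empty, because $I_h\subset\Lambda_h$.

The event $\cO$ is a short crossing, and we want the long crossing $\cC$. We will show that, as long as $\cC$ is unlikely, the arm event $\cQ(h,m)$ stays likely however large $h/m$ is. Two such arms are then joined at a scale $m$ where $\cC$ is likely. These two steps correspond to the cascading and closing properties of \cite{KST}.

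\begin{lem}\label{lem:T}
We have $\cT(h)\Rightarrow_h\cC(h)$. If $m<h$, then $\cE(h,m),\cQ(h,m)\Rightarrow_h\cT(h)$.
\end{lem}

\begin{proof}
Let $R=[-5h/4,h]\times[-h,h]$. The segment $I_h$ lies in the right half of its top side. On $\cT(h)$, the left side of $R$ is therefore connected in $R$ to that half or to the right side. The two items of Lemma~\ref{lem:longer} give $\cH(9h/4,2h)$ and then $\cH(5h/2,2h)$, which is a translate of $\cC(h)$.

The projection of a path realizing $\cE(h,m)$ separates $\Lambda_m$, within $S_h$, from the left side or from the right side. Otherwise a planar left-right crossing through $\Lambda_m$ would avoid it. Let $\cA$ be the increasing event that some such open path separates $\Lambda_m$ from $\ell_h$. By reflection and the square-root trick, $\cE(h,m)\Rightarrow_h\cA$. Now glue, with $X=I_h$, $B_1=\ell_h$, $B_2=\Lambda_m$ and $D=D'=S_h$.
\end{proof}

The next lemma is deterministic. It only takes subpaths of a single open path, so no gluing is involved.

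\begin{lem}\label{lem:cover}
Let $H=128h$ and $m\le h$. Then $\cO(H)$ is contained in the union of at most $C$ events, each of which is the image of
\[
\cT(3H/4),\qquad\cT(h),\qquad\cE(h,m)\qquad\text{or}\qquad\cQ(H,m)
\]
under a symmetry that maps the origin into $\Lambda_{CH}$.
\end{lem}

\begin{proof}
Take an open path from $\Lambda_H$, stopped at its first visit to $\partial\Lambda_{3H}$. Up to a rotation, it ends on the left side. Let $\gamma$ be its part after the last visit to the line $x=-3H/2$. After one of a bounded number of translations, $\gamma$ starts in $\{0\}\times[-h,h]$, stays in the strip $\{-3H/2\le x\le0\}$, and ends on the line $x=-3H/2$.

Suppose that $\gamma$ reaches $\{|y|=15H/16\}$. With $h'=3H/4$, the strip has width $2h'$, while $15H/16=5h'/4$ and $h\le h'/8$. So an image of $\cT(h')$ occurs. From now on, assume that $|y|<15H/16$ along $\gamma$.

Stop $\gamma$ at its first visit to $\partial\Lambda_{4h}$. Let $\gamma'$ be the part of the stopped path after its last visit to the line that is parallel to the exit side and halfway between that side and the origin. Then $\gamma'$ crosses a strip of width $2h$. So there is a symmetry $g$, from a set of bounded size and with $g(0)\in\Lambda_{4h}$, such that $\gamma'$ starts in $gI_h$, stays in $g\{|y|\le h\}$ and ends on $g\{y=-h\}$. There are three cases.
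\begin{enumerate}
\item If $\gamma'$ reaches one of the two lateral sides of $gS_h$, an image of $\cT(h)$ occurs.
\item If $\gamma'$ stays in $gS_h$ and avoids $g(0)+\Lambda_m$, then $g\cE(h,m)$ occurs.
\item Otherwise $\gamma$ visits $g(0)+\Lambda_m$, and continues from there to the line $x=-3H/2$ within $\{x\le0,\ |y|<15H/16\}$. Since $4h=H/32$, it reaches the left side of $g(0)+S_H$ before leaving this rectangle. So a translate of $\cQ(H,m)$ occurs.\qedhere
\end{enumerate}
\end{proof}

\begin{prop}[Cascading]\label{prop:cascade}
There are a constant $C$ and a homeomorphism $f$ with the following property. Let $H=128h$, $m\le h$ and $N,N'\ge1$. Put $x=\PP_N(\cO(H))$. Put $x'=\PP_{N'}(\cQ(h,m))$ if $m<h$, and $x'=1$ if $m=h$. Then
\[
\PP_{N+CH}(\cQ(H,m))\ge f(x)\qquad\text{or}\qquad\PP_{\max\{N,N'\}+CH}(\cC(H))\ge f(\min\{x,x'\})\ .
\]
\end{prop}

The first alternative does not involve $x'$. This is why no loss accumulates when the proposition is iterated.

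\begin{proof}
By Lemma~\ref{lem:cover}, the square-root trick and \eqref{eq:dom}, one of the four events of that lemma has $\PP_{N+CH}$-probability at least a fixed homeomorphism of $x$. If it is $\cQ(H,m)$, the first alternative holds. If it is $\cT(3H/4)$ or $\cT(h)$, then Lemma~\ref{lem:T} and \eqref{eq:any} give the second. If it is $\cE(h,m)$, we may assume $m<h$, as the event is empty otherwise. Lemma~\ref{lem:T} then leads from $\cE(h,m)$ and $\cQ(h,m)$ to $\cT(h)$, and again the second alternative holds.
\end{proof}

\begin{prop}[Closing]\label{prop:close}
If $m\in8\mathbb{N}$ and $H\ge128m$, then $\cQ(H,m),\cC(m)\Rightarrow_H\cC(H)$. The homeomorphism does not depend on $H/m$.
\end{prop}

\begin{proof}
Let $M=16m$ and $\Omega=S_H\setminus\Lambda_{M-1}$. Follow a path realizing $\cQ(H,m)$ from $\ell_H$ until it first reaches $\Lambda_M$. This part lies in $\Omega$. After its last visit to $\partial\Lambda_{2M}$ it crosses, in the short direction, the rectangle
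\[
R=[-2M,2M]\times[2M-2m,2M]
\]
or one of its three rotations about the origin. The square-root trick selects one of the four rectangles. We describe the case of $R$; in the other cases, rotate the corridors below. Let $\cA$ be the event that $\ell_H$ is connected in $\Omega$ to an open top-bottom crossing of $R$.

Consider the two $m$-corridors along the polygonal lines
\begin{align*}
&(-2M,2M-m),\ (3M,2M-m),\ (3M,0),\ (-M/2,0)\ ,\\
&(-2M,2M-m),\ (3M,2M-m),\ (3M,-3M),\ (0,-3M),\ (0,M/2)\ .
\end{align*}
Both lie in $\Lambda_{4M}\subset S_H$, and every path between the ends of either one crosses $R$ lengthwise. Each enters $\Lambda_{M-1}$ only with its last rectangle, which passes through $\Lambda_m$ and ends inside $\Lambda_{M-1}$. One passes through $\Lambda_m$ horizontally and the other vertically.

Let $T$ be either corridor. By Lemma~\ref{lem:corridor} and gluing, with $X=\ell_H$, $D=T$, $D'=\Omega\cup T$ and $B_1$ the inner end of $T$,
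\[
\cA,\cC(m)\ \Rightarrow_H\ \{\ell_H\lr\text{the inner end of }T\text{ in }\Omega\cup T\}\ .
\]
For the horizontal corridor, this last event implies that $\ell_H$ is connected in $S_H$ to an open horizontal crossing of $\Lambda_m$. For the vertical one, we reflect the event in the vertical axis. We get a connection from the right side of $S_H$ to the inner end of the reflected corridor $T'$, inside $\Omega\cup T'$. Every path between these two sets in $\Omega\cup T'$ crosses $\Lambda_m$ vertically. A final gluing, with $X=\ell_H$, $B_1$ the right side, $D=\Omega\cup T'$ and $D'=S_H$, gives $\cC(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $h_j=8\cdot128^j$. We first prove that for all $k\ge1$,
\begin{equation}\label{eq:key}
\cO(h_k)\ \Rightarrow_{h_k}\ \cC(h_k)\ .
\end{equation}
By (FE), there is $c\in(0,1)$ such that $\cC(h_0)$ has probability at least $c$ in any box containing $S_{h_0}$, while $\cQ(h_k,h_0)$ has probability at most $1-c$. Choose $C$ and $f$ that work in Propositions~\ref{prop:cascade} and~\ref{prop:close}, with $f(x)\le x$ and $f(1-c)\le c$. Fix $N$, and put
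\[
x_0=\PP_N(\cO(h_k))\ ,\qquad x_{r+1}=f(x_r)\ ,\qquad N_r=N+rCh_k\ .
\]
Suppose, for a contradiction, that $\PP_{N_4}(\cC(h_k))<x_4$. We show by downward induction on $i<k$ that
\begin{equation}\label{eq:ind}
\PP_{N_1}(\cQ(h_k,h_i))\ge x_1\ .
\end{equation}
For $i=k-1$ this is Proposition~\ref{prop:cascade} with $m=h=h_{k-1}$, since the second alternative is excluded.

Assume \eqref{eq:ind} for some $i\ge1$. For $i\le j<k$, the event $\cQ(h_k,h_i)$ is contained in both $\cO(h_j)$ and $\cQ(h_k,h_j)$. Hence
\begin{equation}\label{eq:two}
\PP_{N_1}(\cO(h_j))\ge x_1\qquad\text{and}\qquad\PP_{N_3}(\cC(h_j))<x_3\ ,
\end{equation}
where the second bound holds because Proposition~\ref{prop:close} would otherwise give $\PP_{N_4}(\cC(h_k))\ge x_4$. Let $m=h_{i-1}$. Apply Proposition~\ref{prop:cascade} with $H=h_j$ and boxes $N_1,N_2$, successively for $j=i,\dots,k-1$. At each step \eqref{eq:two} excludes the second alternative, so
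\[
\PP_{N_2}(\cQ(h_j,m))\ge x_2\ .
\]
Apply the proposition once more, with $H=h_k$ and boxes $N,N_2$. The second alternative would give $\PP_{N_3}(\cC(h_k))\ge x_3$, which is excluded. The first is \eqref{eq:ind} for $i-1$. This completes the induction.

For $i=0$, \eqref{eq:ind} forces $x_1\le1-c$, so $\PP_{N_1}(\cC(h_0))\ge c\ge x_2$. Proposition~\ref{prop:close} now gives $\PP_{N_2}(\cC(h_k))\ge x_3$, a contradiction. This proves \eqref{eq:key}.

If $n<3h_1$, then by (FE) the short crossing probability in the theorem is bounded away from $1$ and the long one is bounded away from $0$, so a suitable $\psi$ exists. Otherwise choose $k\ge1$ with $3h_k\le n<3h_{k+1}$. Covering the left side of the rectangle by translates of $\Lambda_{h_k}$ shows that $\cH(n,\rho n)$ is contained in the union of at most $C\rho$ translates of $\cO(h_k)$. The square-root trick, \eqref{eq:key} and \eqref{eq:any} now give
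\[
\cH(n,\rho n)\ \Rightarrow_{\rho n}\ \cO(h_k)\ \Rightarrow_{\rho n}\ \cC(h_k)\ \Rightarrow_{\rho n}\ \cH(\rho n,2h_k)\subset\cH(\rho n,n)\ ,
\]
with homeomorphisms that depend on $\rho$.
\end{proof}

\section{The critical random-cluster model}\label{sec:fk}

In this section $p=p_c$, and constants may depend on $q$ and $W$. We use the event $\cO(n)=\{\Lambda_n\lr\partial\Lambda_{3n}\}$ for all $n\ge1$.

\begin{prop}\label{prop:pc}
For every $q\ge1$ there is $\e>0$ such that for all $n\ge1$,
\[
\phi^1_{3n}(\cO(n))\ge\e\qquad\text{and}\qquad\phi^0_{3n}(\cO(n))\le1-\e\ .
\]
\end{prop}

\begin{proof}
The first bound is standard. If it failed for some $n$, it would fail at some $p>p_c$ as well. Each translate of $\cO(n)$ would then have probability less than $\e$, given the configuration outside its box. For small $\e$, a count of coarse-grained paths excludes an infinite cluster, which is absurd.

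For the second, $\cO(n)$ is contained in the union of four images of $\cH(2n,6n)$. Apply the square-root trick, Theorem~\ref{thm:finite} with $\rho=3$, and Lemma~\ref{lem:longer} to the family $(\phi^0_N)$. With $h=8n$, this gives
\begin{equation}\label{eq:free}
\phi^0_{C_0h}(\cC(h))\ge f\big(\phi^0_{3n}(\cO(n))\big)
\end{equation}
for a constant $C_0$ and a homeomorphism $f$ that do not depend on $n$. By Proposition~\ref{prop:criterion}, the left side is bounded away from $1$.
\end{proof}

For $q<2$, these bounds can be transferred between the two boundary conditions by the following result.

\begin{lem}[{Wu--Yang \cite[Lemma 2.1]{WY}}]\label{lem:WY}
Let $1<q<2$ and $\kappa=((2-q)/500)^2$. Let $\phi$ be a free random-cluster measure on a finite graph, let $S$ and $T$ be sets of vertices, and let $\phi^T$ be the measure obtained by wiring $T$. Then $\phi(S\nlr T)\le\phi^T(S\nlr T)^\kappa$.
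\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:fk}]
With $S=\Lambda_n$ and $T=\partial\Lambda_{3n}$, Lemma~\ref{lem:WY} reads $\phi^0_{3n}(\cO(n)^c)\le\phi^1_{3n}(\cO(n)^c)^\kappa$. Together with Proposition~\ref{prop:pc}, this gives
\begin{equation}\label{eq:annulus}
1-(1-\e)^\kappa\ \le\ \phi^0_{3n}(\cO(n))\ \le\ \phi^1_{3n}(\cO(n))\ \le\ 1-\e^{1/\kappa}\ .
\end{equation}
Bounded $n$ are covered by finite energy, so let $n\ge16$. By \eqref{eq:annulus} and \eqref{eq:free}, the event $\cC(h)$ with $h=8\lfloor n/16\rfloor$ has probability bounded below under $\phi^0_{C_0h}$. Then \eqref{eq:any} gives $\phi^0_{Cn}(\cH(\rho n,n))\ge c$. The lower bound for all $\xi$ follows by comparison between boundary conditions.

The middle inequality is an inclusion of events. For the upper bound, $\cH(n,\rho n)$ is contained in the union of at most $C\rho$ translates of $\cO(\lfloor n/3\rfloor)$. Each fails with probability at least $\e^{1/\kappa}$ under any boundary condition. By positive association, they all fail with probability bounded below.

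Finally, $\{\Lambda_0\lr\partial\Lambda_n\}$ implies $\cO(4^j)$ whenever $4^{j+1}\le n$. These events are determined by the edges of disjoint annuli. Revealing the annuli from the outside in, and using \eqref{eq:annulus} and the domain Markov property, we get $\phi^1_n(\Lambda_0\lr\partial\Lambda_n)\le Cn^{-\alpha}$.
\end{proof}

\appendix
\section{Gluing to a minimal path}

We give a self-contained proof of Lemma~\ref{lem:glue}. The use of a minimal path is from \cite{DST}, and the use of random orders is from \cite{MR}.

Fix an order on the vertices. At each vertex, choose a uniformly random order on the incident edges, independently of everything else. A \emph{state} consists of the configuration and these orders. Given sets $B_1,B_2\subset D$, consider the self-avoiding paths in $D$ that start in $B_1$ and end at their first visit to $B_2$. We compare two of them by their first vertices if these differ, and otherwise by the order at the vertex where they separate. If $B_1\lr B_2$ in $D$, the smallest open one is the \emph{minimal path}.

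We use the following \emph{counting principle}, which is immediate from (FE). Suppose a state is changed only on the edges meeting $k$ given fibers and on the orders at vertices of those fibers. Then its probability changes by a factor of at most $C_*^k$, and at most $C_*^k$ states can be obtained in this way.

\begin{lem}\label{lem:surgery}
Let $D\subset D'$ be regions, and let $\Gamma$ be the minimal path from $B_1$ to $B_2$ in $D$. Let $K$ be a union of open clusters of $D'$ with $K\cap B_1=\emptyset$. Let $F$ be a fiber that is visited by $\Gamma$, is disjoint from $B_1$, and meets $K$ or is adjacent to it. Then there is a path $\Pi$ from a vertex $a\in\Gamma\cap F$ to $K$ whose interior lies in $F\setminus(\Gamma\cup K)$. If $K$ meets $F$, we may take $\Pi\subset F$.

Modify the state by opening $\Pi$, closing all other edges at its interior vertices, and moving its first edge to the last place in the order at $a$. Then $\Gamma$ is still the minimal path. Moreover, the first edge of $\Pi$ is the only open edge of $D'$ that leaves the union of $K$ and the interior of $\Pi$.
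\end{lem}

\begin{proof}
The sets $\Gamma$ and $K$ are disjoint, because $\Gamma$ is open and starts in $B_1$. Since $W$ is connected, there is a self-avoiding path from $\Gamma\cap F$ to $K$ that stays in $F$, except possibly for its last vertex. Stop it when it first reaches $K$, and keep the part after its last visit to $\Gamma$. This is $\Pi$. The last assertion is clear from the construction, and $\Gamma$ remains open.

Suppose that $\gamma$ is open in the new state and smaller than $\Gamma$. It starts in $B_1$, hence outside $K$ and the interior of $\Pi$. If it avoided the first edge of $\Pi$, it would have been open and smaller than $\Gamma$ in the old state. So it reaches $a$ by a path $\gamma'$ that was open in the old state and avoids $B_2$, and then takes the first edge of $\Pi$.

That edge comes last at $a$, so $\gamma'$ is not an initial segment of $\Gamma$. Hence the comparison between $\gamma$ and $\Gamma$ is decided before $\gamma'$ reaches $a$, and their common initial segment does not contain $a$. Let $w$ be the vertex of $\gamma'$ that comes last along $\Gamma$. It is $a$ or a later vertex of $\Gamma$, so it is not in the common initial segment. Following $\gamma'$ to $w$, and $\Gamma$ from then on, gives a self-avoiding path that was open and smaller than $\Gamma$ in the old state. This is a contradiction.
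\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Work on $\cB\setminus\cX$, and let $\Gamma$ be the minimal path from $B_1$ to $B_2$ in $D$. Let $\mathcal{F}$ be the set of fibers of $D_0$ visited by $\Gamma$. None of them meets $X$, because $X\cap D_0$ is a region and $\Gamma\cap X=\emptyset$. Let $K'\subset K$ be the set of vertices joined to $X$ by an open path of $D'$ that avoids the fibers in $\mathcal{F}$. Let $U$ be the set of fibers in $\mathcal{F}$ that are adjacent to $K'$. On $\cA$, the set $K$ meets a fiber in $\mathcal{F}$, so $U\ne\emptyset$. Both modifications below change only edges with an endpoint in $D_0$, so they do not affect $X$ or $B_1$.

For each $F\in U$, apply Lemma~\ref{lem:surgery}. The resulting state is in $\cX$ and has the same minimal path $\Gamma$. In it, $a$ is the only vertex of $\Gamma$ joined to $X$ by an open path of $D'$ with no other vertex on $\Gamma$. So the new state determines $F$, and the counting principle gives
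\begin{equation}\label{eq:many}
\mathbb{E}\big[\,|U|\,\mathbf{1}_{\cB\setminus\cX}\big]\le C_*\,\PP(\cX)\ .
\end{equation}
Since $U\neq\emptyset$ on $(\cA\cap\cB)\setminus\cX$, this proves the first inequality in \eqref{eq:glue}.

Now suppose that $|U|<s$, and close all edges between $K'$ and the fibers in $U$. None of these edges belongs to $\Gamma$, so $\Gamma$ stays minimal. The set of vertices connected to $X$ in $D'$ becomes $K'$, which meets neither $B_1$ nor any fiber in $\mathcal{F}$. Thus the new state is not in $\cA$. It determines $\Gamma$ and $K'$, and therefore $U$. By the counting principle,
\[
\PP\big((\cB\setminus\cX)\cap\{|U|<s\}\big)\le C_*^{\,s}\,\PP(\cA^c)\ .
\]
By \eqref{eq:many}, the remaining part of $\cB\setminus\cX$ has probability at most $C_*/s$. This proves the second inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} D. Basu and A. Sapozhnikov. Crossing probabilities for critical Bernoulli percolation on slabs. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017).

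\bibitem{DNS} M. Damron, C. M. Newman and V. Sidoravicius. Absence of site percolation at criticality in $\Z^2\times\{0,1\}$. \emph{Random Structures Algorithms} 47 (2015).

\bibitem{DST} H. Duminil-Copin, V. Sidoravicius and V. Tassion. Absence of infinite cluster for critical Bernoulli percolation on slabs. \emph{Comm. Pure Appl. Math.} 69 (2016).

\bibitem{DST2} H. Duminil-Copin, V. Sidoravicius and V. Tassion. Continuity of the phase transition for planar random-cluster and Potts models with $1\le q\le4$. \emph{Comm. Math. Phys.} 349 (2017).

\bibitem{Grimmett} G. Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.

\bibitem{KST} L. K\"ohler-Schindler and V. Tassion. Crossing probabilities for planar percolation. \emph{Duke Math. J.} 172 (2023).

\bibitem{MR} I. Manolescu and A. Raoufi. The phase transitions of the random-cluster and Potts models on slabs with $q\ge1$ are sharp. \emph{Electron. J. Probab.} 23 (2018).

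\bibitem{NTW} C. M. Newman, V. Tassion and W. Wu. Critical percolation and the minimal spanning tree in slabs. \emph{Comm. Pure Appl. Math.} 70 (2017).

\bibitem{Russo} L. Russo. A note on percolation. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 43 (1978).

\bibitem{SW} P. D. Seymour and D. J. A. Welsh. Percolation probabilities on the square lattice. \emph{Ann. Discrete Math.} 3 (1978).

\bibitem{WY} W. Wu and S. Yang. Continuity of the phase transition for the random-cluster model with $1<q<2$. arXiv:2612.37386 (2026).

\end{thebibliography}

\end{document}
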